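\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\calC}{\mathcal C}
\newcommand{\calP}{\mathcal P}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\calV}{\mathcal V}
\newcommand{\unit}{\mathbf 1}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HOM}{HOM}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\StMod}{StMod}

\begin{document}

\title[The Internal Hom]{The Internal Hom of a Tensor Triangulated Category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The usual definitions of a closed tensor triangulated category require
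the internal Hom to be exact in its contravariant variable. We show that
this axiom does not follow from the others. Over every field we
construct a compactly generated closed tensor triangulated category with
an object $K$ such that the functor $[-,K]$ is not exact, however one
chooses to commute it with the suspension.

In positive characteristic there are Hom-finite examples in which $K$ is
a dualizing object. One of them has four indecomposable objects and
admits no linear triangle equivalence with its opposite category.
\end{abstract}

\maketitle

\section{Introduction}

A closed tensor triangulated category is a triangulated category with an
exact symmetric tensor product, such that each functor $-\otimes X$ has
a right adjoint $[X,-]$. The functor $[X,-]$ is exact because it is
adjoint to an exact functor. No such argument applies to $[-,K]$, and
its exactness is imposed as a separate axiom. This is done by Hovey,
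Palmieri and Strickland \cite[Definition A.2.1]{HPS}, by May in his
axiom (TC2) \cite{May}, and by Calm\`es and Hornbostel \cite{CH}, who
need it to define Witt groups with respect to a dualizing object. Murfet
\cite[Appendix C]{Mur} deduced the axiom from a further hypothesis on
the tensor product; see also the discussion in \cite{Del}.

As far as we know, it has remained open whether the axiom is redundant.
There is some reason to think that it might be. The image of an exact
triangle under $[-,K]$ always yields a long exact sequence on applying
$\Hom(U,-)$, since $\Hom(U,[-,K])\cong\Hom(U\otimes-,K)$. One might
expect that at worst the isomorphism which commutes $[-,K]$ with the
suspension needs to be corrected. The purpose of this paper is to show
that the axiom is independent of the others, and that no such correction
is possible in general.

We first build a closed tensor triangulated category from the left and
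right projective modules over a self-injective ring. The two categories
of modules may be triangulated independently of one another, while
$[-,K]$ interchanges them. We then need triangulations which differ by
more than a natural automorphism of the suspension. These come from
local rings in which a central element of the residue ring has no
central lift. The outcome is a compactly generated counterexample over
every field (Corollary~\ref{main}), whose underlying triangulated
category is algebraic if the characteristic is not $2$. In positive
characteristic the compact objects form a counterexample in which $K$ is
dualizing. In characteristic $2$ we find that a closed tensor
triangulated category with a dualizing object need not have any linear
triangle equivalence with its opposite (Theorem~\ref{opposite}). Our
examples are not generated by dualizable objects, and we do not settle
the question under that extra assumption.

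The study of different triangulations on one additive category goes back
to Heller \cite{Hel}. Twisting by a natural automorphism is discussed by
Balmer \cite{Bal}, and recent exotic examples may be found in
\cite{CIL,DM,HL}. The triangulations of Section~\ref{free} adapt a
construction of Muro, Schwede and Strickland \cite{MSS} to
noncommutative rings.

Throughout the paper $k$ is a field and $(-)^*$ denotes the $k$-dual.
Triangulated categories satisfy the octahedral axiom. We write $(f,g,h)$
for a triangle
$X\xrightarrow{f}Y\xrightarrow{g}Z\xrightarrow{h}\Sigma X$, and call it
\textit{split} if it is isomorphic to a direct sum of rotations of
triangles $X\xrightarrow{1}X\to0\to\Sigma X$. For background we refer to
\cite{Hap,Nee}. We use the fact that projective and injective modules
coincide, on both sides, over an Artinian self-injective ring
\cite[\S\S30, 31]{AF}.

\section{Tensor products from self-injective rings}\label{construction}

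We begin by fixing the definitions. A \textit{tensor triangulated
category} is a triangulated category with an additive symmetric monoidal
structure $(\otimes,\unit)$ and a natural isomorphism
$e:(\Sigma X)\otimes Y\to\Sigma(X\otimes Y)$, subject to the following
conditions.
\begin{enumerate}
\item[(T1)] The isomorphism $e$ is compatible with the unit and
associativity constraints. That is, it identifies $\Sigma$ with
$S\otimes-$, where $S=\Sigma\unit$, in such a way that $e$ becomes the
associativity constraint.
\item[(T2)] The symmetry of $S\otimes S$ is $-1$.
\item[(T3)] If $(f,g,h)$ is exact, then so is
$(f\otimes1_U,\ g\otimes1_U,\ e(h\otimes1_U))$ for every object $U$.
\end{enumerate}
Exactness in the other variable follows by symmetry. The category is
\textit{closed} if each $-\otimes X$ has a right adjoint $[X,-]$. An
object $K$ is then \textit{dualizing} if the canonical map
$X\to[[X,K],K]$ is an isomorphism for all $X$.

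We say that a contravariant additive functor $G$ \textit{can be made
exact} if there is a natural isomorphism
$\omega:G\to\Sigma G\Sigma$ such that
\begin{equation}\label{dual-triangle}
GZ\xrightarrow{\ Gg\ }GY\xrightarrow{\ Gf\ }GX
\xrightarrow{\ (\Sigma Gh)\omega_X\ }\Sigma GZ
\end{equation}
is exact for every exact triangle $(f,g,h)$. The axiom under discussion
says that this holds for $G=[-,K]$ and a particular $\omega$ derived
from $e$. Since we allow every $\omega$, sign conventions play no part
in what follows.

Let $\calV$ be the category of $\mathbb Z/2$-graded $k$-vector spaces
and maps of degree zero, with the Koszul symmetry, and let $S$ be a line
of odd degree. When $k$ has characteristic $2$ we also allow $\calV$ to
be the category of ungraded vector spaces, with $S=k$. In either case
$\calV$ is triangulated with suspension $S\otimes-$. Its exact triangles
are those whose associated long sequence is exact, and these are
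precisely the split triangles.

Let $A$ be an algebra in $\calV$, and let $\calP$ and $\calQ$ be the
categories of projective right and left $A$-modules in $\calV$. Using
the symmetry of $\calV$, we may tensor a module on either side with an
object of $\calV$. In particular both categories have an autoequivalence
$\Sigma=S\otimes-$. We make two assumptions.
\begin{enumerate}
\item[(A1)] Projective and injective $A$-modules in $\calV$ coincide, on
both sides.
\item[(A2)] Triangulations of $\calP$ and of $\calQ$ with suspension
$\Sigma$ are given.
\end{enumerate}
No relation between the two triangulations is assumed. We give
$$
\calC=\calV\times\calP\times\calQ\times\calV
$$
the product triangulation, and we put $\unit=(k,0,0,0)$ and
$K=(0,0,0,k)$.

\begin{proposition}\label{tensor}
The category $\calC$ is a compactly generated closed tensor triangulated
category with compact unit $\unit$. Its closed monoidal structure does
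not depend on the triangulations in {\rm(A2)}, and
$$
[(V,P,Q,W),K]\cong(W^*,Q^*,P^*,V^*)
$$
naturally.
\end{proposition}

\begin{proof}
For $X=(V,P,Q,W)$ and $X'=(V',P',Q',W')$, define $X\otimes X'$ to have
the four components
\begin{gather*}
V\otimes V',\qquad
(V\otimes P')\oplus(P\otimes V'),\qquad
(V\otimes Q')\oplus(Q\otimes V'),\\
(V\otimes W')\oplus(W\otimes V')\oplus(P\otimes_AQ')
\oplus(P'\otimes_AQ).
\end{gather*}
Write $|X|=V\oplus P\oplus Q\oplus W$ in $\calV$. Regarding
$P'\otimes_AQ$ as a quotient of $Q\otimes P'$ through the symmetry, we
see that $|X\otimes X'|$ is naturally a quotient of $|X|\otimes|X'|$.

The two bracketings of a triple product give the same quotient of
$|X|\otimes|X'|\otimes|X''|$. Indeed, a summand survives unchanged if at
least two of its three factors come from the first component. If it has
one factor from each of the first three components, then it is divided
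by the relations which balance the two actions of $A$. All other
summands are killed. Thus the associativity constraint of $\calV$
descends to $\calC$, as do the unit constraints and the symmetry. The
coherence axioms are inherited from $\calV$, because $|-|$ is faithful.
The suspension of $\calC$ is tensor product with $(S,0,0,0)$. Taking $e$
to be the associativity constraint, we obtain (T1) and (T2).

It suffices to check (T3) for a triangle $\Delta=(f,g,h)$ and an object
$U$ which each lie in a single factor of $\calC$. If $\Delta$ lies in
one of the copies of $\calV$, then it is split, and so is
$\Delta\otimes U$. Suppose that $\Delta$ lies in $\calP$; the case of
$\calQ$ is the same. If $U$ is in the first factor, then
$\Delta\otimes U$ is a coproduct of copies of $\Delta$ and
$\Delta\otimes S$. By (T2), the symmetry identifies $\Delta\otimes S$
with $(\Sigma f,\Sigma g,-\Sigma h)$, which is exact. Suppose next that
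$U$ is in $\calQ$. Applying $\Hom_\calP(A,-)$ and
$\Hom_\calP(\Sigma A,-)$ shows that the long sequence of $\Delta$ is an
exact sequence of modules. It remains exact on applying $-\otimes_AU$,
so $\Delta\otimes U$ is an exact triangle in the last factor. In the
remaining cases $\Delta\otimes U=0$.

Write $\HOM$ for the object of $\calV$ formed by maps of all degrees.
The usual adjunctions show that $-\otimes X$ has a right adjoint whose
value at $X'$ has the components
\begin{gather*}
\HOM(V,V')\oplus\HOM_A(P,P')\oplus\HOM_A(Q,Q')\oplus\HOM(W,W'),\\
\HOM(V,P')\oplus\HOM(Q,W'),\qquad \HOM(V,Q')\oplus\HOM(P,W'),\\
\HOM(V,W').
\end{gather*}
Here $\HOM(V,P')$ is a product of injective modules, and $\HOM(Q,W')$ is
injective because $Q$ is flat. By (A1) the second component lies in
$\calP$, and likewise the third lies in $\calQ$. Setting $X'=K$ gives
the stated formula. Finally, the objects $k$ and $A$ in the four
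factors, with their suspensions, are compact generators.
\end{proof}

\begin{corollary}\label{compact}
If $A$ is finite dimensional, then the compact objects of $\calC$ form a
Hom-finite, Krull--Schmidt, closed tensor triangulated category
$\calC^c$, in which $K$ is a dualizing object.
\end{corollary}

\begin{proof}
The compact objects are the $X$ for which $|X|$ is finite dimensional.
They form a thick subcategory, and the formulas above show that it is
closed under $\otimes$ and $[-,-]$. On this subcategory $[-,K]$ is a
contravariant equivalence. The canonical map $X\to[[X,K],K]$ is the unit
of the adjunction of this functor with itself, so it is an isomorphism.
\end{proof}

\section{Triangulations of free modules in characteristic 2}\label{free}

In this section $R$ is a local ring of characteristic $2$ whose maximal
ideal is $xR$, where $x$ is a non-zero central element with $x^2=0$. Let
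$L=R/xR$ be the residue division ring, and write $\bar r$ for the image
of $r$ in $L$. For $v\in L$ the element $vx$ of $R$ is well defined, and
it is central if $v$ is central in $L$.

Let $\calP$ be the category of free right $R$-modules, with the identity
as suspension. Multiplication by $x$ on a free module has kernel equal
to its image, and a map of free modules which is invertible modulo $x$
is invertible. By lifting bases from $L$, we can put any map of free
modules in the form $1\oplus xg$. Doing the same for $g$, we obtain the
normal form
\begin{equation}\label{normal-form}
1\oplus x\oplus0,
\end{equation}
where the last summand is the zero map between two free modules.

For $v\in L^\times$ let $T_v$ be the triangle
$$
R\xrightarrow{\ x\ }R\xrightarrow{\ x\ }R\xrightarrow{\ vx\ }R.
$$
Fix a non-zero central element $u$ of $L$. We say that a triangle is
\textit{$u$-exact} if it is isomorphic to the direct sum of a split
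triangle and a coproduct of copies of $T_u$. The proof of the next
result follows the method of \cite{MSS}.

\begin{proposition}\label{u-exact}
The $u$-exact triangles form a triangulation of $\calP$. The triangle
$T_v$ is $u$-exact only when $v=u$.
\end{proposition}

\begin{proof}
By \eqref{normal-form}, every map is the first map of a $u$-exact
triangle. Multiplication by a lift of $u$ at one vertex shows that $T_u$
is isomorphic to its rotation. Since rotation has order three, a
triangle is $u$-exact if and only if its rotation is.

It remains to prove the following. Given $u$-exact triangles $C$ and
$C'$, every commutative square $(f_0,f_1)$ on their first maps extends
to a morphism $(f_0,f_1,f_2):C\to C'$ whose mapping cone is $u$-exact.
This gives the third axiom, and it implies the octahedral axiom by
\cite[Proposition 1.4.6]{Nee}. We use the fact that homotopic morphisms
have isomorphic mapping cones.

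For a $u$-exact triangle $C$ and a free module $X$, the periodic
sequences $\Hom(X,C)$ and $\Hom(C,X)$ are exact. It follows that the
square extends to a morphism whenever $C$ or $C'$ is split, and such a
morphism is null-homotopic. Treating the components of the square
separately, we may therefore assume that $C$ and $C'$ are coproducts of
copies of $T_u$. Thus $C$ has a free module $X$ at each vertex, $C'$ has
a free module $Y$ at each vertex, and the maps in both triangles are
multiplication by the central elements $x$, $x$ and $ux$.

The square commutes precisely when $f_0\equiv f_1$ modulo $x$. By
\eqref{normal-form} we may write $f_0=f+x\phi_0$ and $f_1=f+x\phi_1$,
where $f$ has the form $1\oplus0$. Put
$$
f_2=f+x(\phi_0+\phi_1).
$$
Then $(f_0,f_1,f_2)$ is a morphism of triangles. It is homotopic to
$(f,f,f)$, by the homotopy which is $\phi_0$ from the second vertex to
the first, $\phi_0+\phi_1$ from the third to the second, and zero from
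the first to the third. The mapping cone of $(f,f,f)$ is the direct sum
of the cone of an identity morphism, which is split, and copies of $T_u$
and its rotation. Hence it is $u$-exact.

Finally, if $T_v$ is $u$-exact, then there is an isomorphism
$(1,1,\gamma):T_v\to T_u$. The equation $\gamma x=x$ gives
$\bar\gamma=1$, and so $vx=ux\gamma=ux$.
\end{proof}

We now choose the ring. Let $k_0$ be a field of characteristic $2$ and
let $k=k_0(a,b)$, with $a$ and $b$ indeterminates. Let $R_0$ be the
algebra over $k[x]/(x^2)$ with generators $s,t$ and relations
$$
s^2=a,\qquad t^2=b,\qquad st+ts=x.
$$
This is the Clifford algebra of a binary quadratic form, so it is free
with basis $1,s,t,st$. The ring $L_0=R_0/xR_0$ is the field
$k(\sqrt a,\sqrt b)$, purely inseparable of degree $4$ over $k$. Let $D$
be a central division $k$-algebra of odd degree, for instance $k$
itself, and put
$$
R=R_0\otimes_kD.
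$$
Then $L=L_0\otimes_kD$ is a division ring with center $L_0$, because the
degrees are coprime. Thus $R$ is a ring of the kind considered above.
Its only one-sided ideals are $0$, $xR$ and $R$, and Baer's criterion
shows that it is self-injective.

Put $u=\bar s$. Since $s$ and $t$ are central modulo $x$, we have
\begin{equation}\label{commutator}
(s+xr)(t+xr')+(t+xr')(s+xr)=x\qquad\text{for all }r,r'\in R.
\end{equation}
In particular, $u$ is not the image of a central element of $R$.

We apply the construction of Section~\ref{construction} to $A=R$, using
ungraded vector spaces. We give $\calP$ the $u$-exact triangles. We give
$\calQ$ the $1$-exact triangles, by applying Proposition~\ref{u-exact}
to $R^\op$.

\begin{theorem}\label{char-two}
The category $\calC^c$ is a Hom-finite closed tensor triangulated
category with four indecomposable objects up to isomorphism, and $K$ is
a dualizing object. The functor $[-,K]$ cannot be made exact, either on
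$\calC^c$ or on $\calC$.
\end{theorem}

\begin{proof}
The first statement follows from Corollary~\ref{compact}, since each
factor has one indecomposable object.

Suppose that $\omega$ makes $[-,K]$ exact, and apply
\eqref{dual-triangle} to the triangle $T_1$ in $\calQ$. We find that
$$
R^*\xrightarrow{\ x\ }R^*\xrightarrow{\ x\ }R^*
\xrightarrow{\ x\omega_R\ }R^*
$$
is $u$-exact. The map $\omega_R$ is an automorphism of the right module
$R^*$, and by naturality it also commutes with the left action of $R$.
Its transpose is a bimodule automorphism of $R$. Hence $\omega_R$ is
multiplication by a central unit $z$ of $R$. The right module $R^*$ is
free of rank one, so the displayed triangle is isomorphic to
$T_{\bar z}$. Proposition~\ref{u-exact} gives $\bar z=u$, which
contradicts \eqref{commutator}.
\end{proof}

For a suitable $D$, no other linear duality is exact either. Take
$k_0=\mathbb F_4$, and let $\zeta\in k_0$ be a primitive cube root of
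unity. Let $D$ be the cyclic $k$-algebra of degree $3$ generated by
$\alpha$ and $\beta$, with $\alpha^3=a$, $\beta^3=b$ and
$\beta\alpha=\zeta\alpha\beta$. It is a finite dimensional central
localization of a skew polynomial domain, so it is a division algebra.

\begin{theorem}\label{opposite}
With this choice of $D$, there is no $k$-linear triangle equivalence
between $\calC^c$ and its opposite category.
\end{theorem}

\begin{proof}
Any $k$-algebra automorphism or anti-automorphism of $L$ fixes $L_0$
pointwise, since $L_0/k$ is purely inseparable. The class of $L$ in the
Brauer group of $L_0$ has order $3$. Therefore $L$, and hence $R$, has
no $k$-linear anti-automorphism.

Suppose that $G$ is a contravariant $k$-linear self-equivalence of
$\calC^c$ which can be made exact. The indecomposable objects have
endomorphism algebras $k$, $R$, $R^\op$ and $k$. By the first paragraph,
$G$ must take the right module $R$ to the left module $R$. It then takes
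left multiplication by $r$ to right multiplication by $\psi(r)$, where
$\psi$ is a $k$-algebra automorphism of $R$. We have $\psi(s)\equiv s$
and $\psi(t)\equiv t$ modulo $x$. By \eqref{commutator}, $\psi(x)=x$,
and so $\psi(ux)=ux$.

The map $\omega_R$ commutes with all endomorphisms of $GR$, so it is
multiplication by a central unit $z$. Applying \eqref{dual-triangle} to
$T_u$, we conclude that $T_{u\bar z}$ is $1$-exact in $\calQ$. Thus $u$
is the image of the central element $z^{-1}$, a contradiction.
\end{proof}

\section{An example: stable modules over a truncated Weyl algebra}

We turn to the remaining characteristics. Let $k_0$ be a field of
characteristic different from $2$, and let $B$ be the algebra over
$k_0[x]/(x^4)$ with generators $s,t$ and the relation
$$
st-ts=x.
$$
It is free over $k_0[x]/(x^4)$ on the monomials $s^it^j$, and
$B/xB=k_0[s,t]$. Hence every $c\in B\setminus xB$ is regular. Taking the
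commutator with $c$ maps $x^iB$ into $x^{i+1}B$. Doing this four times
shows that $c^4B\subseteq Bc$ and $Bc^4\subseteq cB$. Thus
$B\setminus xB$ is an Ore set.

In this section $R$ denotes the localization of $B$ at that set. It is a
local ring with residue field $L=k_0(s,t)$, and its one-sided ideals are
the $x^iR$ for $0\le i\le4$. We put $k=k_0$ in characteristic zero. In
characteristic $p$ we put $k=k_0(s^p,t^p)$, which is a central subfield
over which $R$ is finite dimensional.

The ring $R$ is Artinian, uniserial and self-injective, so every module
is a direct sum of cyclic modules \cite[Theorem 32.3]{AF}. The stable
category $\StMod R$ of right modules is triangulated \cite{Hap}, and its
objects are the coproducts of copies of the compact objects
$$
J_i=R/x^iR,\qquad i=1,2,3.
$$
All morphisms below are taken in the stable category. A morphism
$J_i\to J_j$ is left multiplication by an element $rx^{\max(0,j-i)}$,
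and we denote it by $\langle r\rangle$. It is stably zero precisely when
that element lies in $x^jR+x^{4-i}R$. So $r$ is to be read in $R/x^2R$
if $i=j=2$, and in $L$ in every other case. For morphisms
$J_i\to J_j\to J_l$ we have
\begin{equation}\label{composition}
\langle r'\rangle\langle r\rangle=\langle r'rx^m\rangle,
\qquad 2m=|i-j|+|j-l|-|i-l|.
\end{equation}
Using the embeddings $x^{4-i}:J_i\to R$ to compute the suspension, we
find that $\Sigma J_i=J_{4-i}$ and
$\Sigma\langle r\rangle=\langle r\rangle$. We may therefore take
$\Sigma$ to be an involution. The exact sequence
$0\to J_1\to J_2\to J_1\to0$ gives an exact triangle
$$
T:\qquad J_1\xrightarrow{\langle1\rangle}J_2
\xrightarrow{\langle1\rangle}J_1
\xrightarrow{\langle\epsilon\rangle}J_3,
$$
where $\epsilon=\pm1$ according to the sign convention. We write
$\Theta$ for the standard triangulation.

\begin{lemma}\label{automorphism}
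There is an additive autoequivalence $F$ of $\StMod R$ which commutes
with $\Sigma$, fixes each $J_i$, and takes $T$ to
$(\langle s\rangle,\langle s\rangle,\langle\epsilon s^2\rangle)$.
\end{lemma}

\begin{proof}
The element $s^2x$ is central modulo $x^2$, so the assignments
$$
s\mapsto s,\qquad t\mapsto s^2t,\qquad x\mapsto s^2x
$$
define a $k_0$-algebra endomorphism of $B/x^2B$. It is injective modulo
$x$, and so it extends to an endomorphism $\phi$ of $R/x^2R$. This is
bijective on $R/xR$ and on $xR/x^2R$, and hence is an automorphism.

For $\langle r\rangle:J_i\to J_j$ put
$$
F\langle r\rangle=\langle\phi(r)s^{|i-j|}\rangle.
$$
A composite in \eqref{composition} vanishes unless $m=0$, or $m=1$ and
$i=l=2$. In the first case the exponents of $s$ add, and in the second
case the extra factor $s^2$ is supplied by $\phi(x)=s^2x$. Thus $F$ is
an automorphism of the full subcategory on $J_1,J_2,J_3$. It commutes
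with $\Sigma$ and has the stated effect on $T$. We extend it to
coproducts by applying it to the entries of matrices.
\end{proof}

Let $\Theta'$ be the image of $\Theta$ under $F$. It is a second
triangulation of $\StMod R$, with the same suspension.

\begin{lemma}\label{product}
Let $X\to Y\to Z\to\Sigma X$ be a triangle in which $X$ and $Z$ are
coproducts of copies of $J_1$, and $Y$ is a coproduct of copies of
$J_2$. Write its maps as column-finite matrices $a,b,c$ over $L$, using
the decomposition of $\Sigma X$ induced by that of $X$.
\begin{enumerate}
\item If the triangle lies in $\Theta$, then $a,b,c$ are invertible and
$cba=\epsilon$.
\item If the triangle lies in $\Theta'$, then $a,b,c$ are invertible and
$cba=\epsilon s^4$.
\end{enumerate}
\end{lemma}

\begin{proof}
A change of the decompositions replaces $cba$ by a conjugate, so it does
not affect the assertions. Invertible matrices over $L$ lift to
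automorphisms of $X$ and $Y$, so we may assume that $a=1\oplus0$. A
triangle in $\Theta$ with this first map is isomorphic to a coproduct of
copies of $T$ and of the triangles
$$
J_1\to0\to J_3\xrightarrow{1}J_3,\qquad 0\to J_2\xrightarrow{1}J_2\to0.
$$
The last two cannot occur, because neither $J_2$ nor $J_3$ is a summand
of $Z$. This proves (1). The same argument with $FT$ in place of $T$
proves (2).
\end{proof}

We next put this category in the setting of Section~\ref{construction},
using $\mathbb Z/2$-graded vector spaces. Let
$J=J_1\oplus J_2\oplus J_3$ and let
$$
A=\Hom(J,J)\oplus\Hom(J,\Sigma J)
$$
be its graded endomorphism algebra. The functor
$\Hom(J,-)\oplus\Hom(J,\Sigma-)$ identifies $\StMod R$ with $\calP$, and
its suspension with $S\otimes-$.

Since $\Sigma J\cong J$, the algebra $A$ has a unit of odd degree. So
graded $A$-modules on either side are equivalent to modules over the
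Artinian ring $E=\End(J)$. A presentation of a finitely generated
$E$-module $M$ extends to a projective resolution by completing it to a
triangle and rotating. As $\Hom(-,J)$ is cohomological,
$\Ext^1_E(M,E)=0$. Thus $E$ is self-injective, and (A1) holds.

For compact $X$ in $\calP$ put $X^\vee=\HOM_A(X,A)$. This is a duality
between the compact objects of $\calP$ and those of $\calQ$. The functor
$\Hom_R(-,R)$ is a duality between the compact objects of $\StMod R$ and
those of $\StMod R^\op$. Both commute with $\Sigma\cong\Sigma^{-1}$ up
to natural isomorphism. Composing them and extending to coproducts, we
obtain an equivalence $\calQ\simeq\StMod R^\op$ compatible with the
suspensions. We use it to triangulate $\calQ$. The suspension of the
analogue of $T$ for left modules gives an exact triangle in $\calQ$ of
the form
\begin{equation}\label{test}
J_3^\vee\longrightarrow J_2^\vee\longrightarrow J_3^\vee
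\longrightarrow\Sigma J_3^\vee.
\end{equation}

Proposition~\ref{tensor} now provides two closed tensor triangulated
categories $\calC$ and $\calC'$, in which $\calP$ has the triangulation
$\Theta$ and $\Theta'$ respectively. They have the same closed monoidal
structure and the same suspension. For compact $X$ in $\calP$ put
$\nu X=[X^\vee,K]$, which is an object of $\calP$. Because
$Y\otimes_AX^\vee\cong\HOM_A(X,Y)$, there is an isomorphism
\begin{equation}\label{serre}
\Hom(Y,\nu X)\cong\Hom(X,Y)^*,
\end{equation}
natural in $X$ and in $Y\in\calP$.

\begin{lemma}\label{nu}
The object $\nu J_i$ is a coproduct of copies of $J_{4-i}$.
\end{lemma}

\begin{proof}
Suppose that $\iota:J_l\to\nu J_i$ is a split monomorphism. Let
$g:J_{4-l}\to J_l$ be $\langle x\rangle$ if $l=2$, and $\langle1\rangle$
otherwise. Then $g\ne0$, so $\iota g\ne0$. By \eqref{serre} there is a
morphism $f:J_i\to J_{4-l}$ with $gf\ne0$. Formula \eqref{composition}
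shows that this is possible only when $i=4-l$.
\end{proof}

\begin{theorem}\label{char-not-two}
In at least one of the categories $\calC$ and $\calC'$, the restriction
of $[-,K]$ to compact objects cannot be made exact.
\end{theorem}

\begin{proof}
Suppose that $\omega$ makes it exact in $\calC$, and that $\omega'$
makes it exact in $\calC'$. Then $z=\omega^{-1}\omega'$ gives a natural
automorphism of $\nu$. Applying \eqref{dual-triangle} to \eqref{test},
we obtain two triangles of the form
$$
\nu J_3\longrightarrow\nu J_2\longrightarrow\nu J_3
\longrightarrow\Sigma\nu J_3.
$$
They are $(a,b,c)$ in $\Theta$ and $(a,b,cz_{J_3})$ in $\Theta'$. By
Lemmas~\ref{nu} and \ref{product}, the maps are given by invertible
matrices with $cba=\epsilon$ and $cz_{J_3}ba=\epsilon s^4$. Hence
$z_{J_3}$ is the scalar matrix $s^4$.

Through \eqref{serre}, $z$ induces automorphisms of the spaces
$\Hom(X,Y)^*$, natural in both variables. We have just seen that on
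$\Hom(J_3,J_1)^*$ it is multiplication by $s^4$. Composition with
$\langle1\rangle:J_3\to J_2$ is an $L$-linear bijection
$\Hom(J_2,J_1)\to\Hom(J_3,J_1)$. So $z$ is also multiplication by $s^4$
on $\Hom(J_2,J_1)^*$.

Now put $\Lambda=\End(J_2)=R/x^2R$ and $N=\Lambda^*$. By naturality, $z$
acts on $N$ as an automorphism of $\Lambda$-bimodules. Composition with
$\langle1\rangle:J_1\to J_2$ identifies $\Hom(J_2,J_1)$ with $x\Lambda$.
The functionals which vanish on $x\Lambda$ are exactly the elements of
$xN$. It follows that $z$ is multiplication by $s^4$ on $N/xN$, so that
$$
h(n)=z(n)-s^4n
$$
defines a map $h:N\to xN$ of right $\Lambda$-modules. In particular
$h(xN)=0$.

The ideal $x\Lambda$ is central and contains all commutators of
$\Lambda$. Dually, $tn-nt\in xN$ for every $n\in N$, and $tm=mt$ for
every $m\in xN$. Therefore
$$
h(tn)=h(nt)=h(n)t=t\,h(n).
$$
On the other hand $z$ commutes with left multiplication by $t$, and so
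$$
h(tn)-t\,h(n)=(ts^4-s^4t)n=-4s^3xn.
$$
Since $4s^3$ is a unit and $xN\ne0$, this is a contradiction.
\end{proof}

Putting the two constructions together, we obtain the independence of
the axiom in every characteristic.

\begin{corollary}\label{main}
For every field $k_0$ there is a $k_0$-linear, compactly generated,
closed tensor triangulated category with compact unit, and a compact
object $K$ in it, such that $[-,K]$ cannot be made exact. It may be
chosen with the following further properties.
\begin{enumerate}
\item If the characteristic of $k_0$ is not $2$, then the underlying
triangulated category is algebraic.
\item If the characteristic of $k_0$ is positive, then the compact
objects form a closed tensor triangulated category, Hom-finite over an
extension field of $k_0$, in which $K$ is dualizing and $[-,K]$ cannot
be made exact.
\end{enumerate}
\end{corollary}

\begin{proof}
Combine Proposition~\ref{tensor} with Theorems~\ref{char-two} and
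\ref{char-not-two}. For (1), the functor $F$ shows that both $\calC$ and
$\calC'$ are triangle equivalent to
$\calV\times\StMod R\times\StMod R^\op\times\calV$, and $\calV$ is the
homotopy category of $2$-periodic complexes of vector spaces. For (2),
the algebra $A$ is finite dimensional over $k$, so
Corollary~\ref{compact} applies.
\end{proof}

\begin{remark}
In these examples the objects of the last three factors are tensor
nilpotent, so the non-zero ones are not dualizable. We do not know
whether the duality $[-,\unit]$ is necessarily exact in a tensor
triangulated category all of whose objects are dualizable.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AF} F.~W. Anderson and K.~R. Fuller, \textit{Rings and
Categories of Modules}, second edition, Graduate Texts in Mathematics
13, Springer, 1992.

\bibitem{Bal} P. Balmer, \textit{Triangulated categories with several
triangulations}, unpublished note, 2002.

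\bibitem{CH} B. Calm\`es and J. Hornbostel, \textit{Tensor-triangulated
categories and dualities}, Theory Appl. Categ. \textbf{22} (2009),
no.~6; arXiv:0806.0569.

\bibitem{CIL} X.-W. Chen, S.~O. Ivanov, J. Liu, X.-S. Lu, V. Sosnilo and
C. Zhang, \textit{Pretriangulated categories failing (TR4)},
arXiv:2608.09777.

\bibitem{Del} I. Dell'Ambrogio, \textit{Tensor triangular geometry and
KK-theory}, arXiv:1001.2637.

\bibitem{DM} J. D\'iaz Cabrera and F. Muro, \textit{An exotic finite
pretriangulated category over any algebraically closed field},
arXiv:2608.15203.

\bibitem{Hap} D. Happel, \textit{Triangulated Categories in the
Representation Theory of Finite-Dimensional Algebras}, London Math. Soc.
Lecture Note Series 119, Cambridge University Press, 1988.

\bibitem{HL} P. He and B. Le, \textit{From pre-triangulation to
triangulation: obstructions and exact lifting}, arXiv:2609.08684.

\bibitem{Hel} A. Heller, \textit{Stable homotopy categories}, Bull.
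Amer. Math. Soc. \textbf{74} (1968), 28--63.

\bibitem{HPS} M. Hovey, J.~H. Palmieri and N.~P. Strickland,
\textit{Axiomatic stable homotopy theory}, Mem. Amer. Math. Soc.
\textbf{128} (1997), no.~610.

\bibitem{May} J.~P. May, \textit{The additivity of traces in
triangulated categories}, Adv. Math. \textbf{163} (2001), 34--73.

\bibitem{Mur} D. Murfet, \textit{The mock homotopy category of
projectives and Grothendieck duality}, Ph.D. thesis, Australian National
University, 2007.

\bibitem{MSS} F. Muro, S. Schwede and N. Strickland,
\textit{Triangulated categories without models}, Invent. Math.
\textbf{170} (2007), 231--241.

\bibitem{Nee} A. Neeman, \textit{Triangulated Categories}, Annals of
Mathematics Studies 148, Princeton University Press, 2001.

\end{thebibliography}

\end{document}
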